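\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\W}{\mathbf{W}_2}
\newcommand{\metr}{\mathbf{d}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1:}\ }

\title[Poisson-Nernst-Planck system at arbitrary coupling]{Equilibration at arbitrary coupling strength in a Poisson-Nernst-Planck system with quadratic diffusion}
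\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35K65; Secondary: 35A15, 35B40, 35B50, 35Q60}
\keywords{Poisson-Nernst-Planck system, Wasserstein gradient flow, entropy-dissipation inequality, stationary states, optimal rate}

\begin{document}

\begin{abstract}
We study the Poisson-Nernst-Planck system with quadratic diffusion and uniformly convex confinement in three dimensions, for which Zinsl proved exponential convergence to equilibrium under weak coupling. We remove the smallness assumption when the two confining potentials coincide, and obtain the optimal rate, which is that of the uncoupled system. We also remove it for concentric radial potentials. In general it cannot be removed: for every coupling strength there are two harmonic potentials with a continuum of stationary states. We give a necessary and sufficient condition for an entropy-dissipation inequality that is stable under perturbation of the potentials. In all our decay estimates the initial relative energy enters with the optimal exponent $1/2$.
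\end{abstract}

\maketitle

\section{Introduction}

This paper is about the large-time behaviour of two probability densities $u,v$ on $\R^3$ that evolve by
\begin{equation}\label{eq:pnp}
\begin{split}
\partial_t u&=\dv\big(u\,\D(2u+U+\eps\psi)\big),\\
\partial_t v&=\dv\big(v\,\D(2v+V-\eps\psi)\big),\qquad \psi=\G*(u-v).
\end{split}
\end{equation}
Here $\G(x)=1/(4\pi|x|)$, and $\eps>0$ is the coupling strength. The potentials $U,V\in C^2(\R^3)$ are always \emph{admissible}: the eigenvalues of $\D^2U$ and $\D^2V$ lie in an interval $[\lambda_0,\lambda_1]\subset(0,\infty)$. Additive constants are irrelevant, and we take $\min U=\min V=0$.

A \emph{state} is a pair $z=(u,v)$ of probability densities in $L^2$ with finite second moments. System \eqref{eq:pnp} is formally the gradient flow of
\[
\cE(z)=\int\Big(u^2+v^2+uU+vV+\frac\eps2|\D\psi|^2\Big)\dd x
\]
in the distance $\metr(z,\tilde z)^2=\W(u,\tilde u)^2+\W(v,\tilde v)^2$, where $\W$ is the Wasserstein distance. Given a state $z^0$ and $\tau>0$, the minimizing movement scheme \cite{JKO} reads
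\begin{equation}\label{eq:jko}
z_\tau^0=z^0,\qquad z_\tau^n=\operatorname*{argmin}_z\Big(\frac1{2\tau}\metr(z,z_\tau^{n-1})^2+\cE(z)\Big).
\end{equation}
Put $z_\tau(t)=z_\tau^{\lceil t/\tau\rceil}$. By a \emph{solution} we mean a curve $z(t)$ that is, for every $t\ge0$, the narrow limit of $z_{\tau_k}(t)$ along some sequence $\tau_k\to0$. The scheme is well defined, and such limits exist and solve \eqref{eq:pnp} weakly, by work of Kinderlehrer, Monsaingeon and Xu \cite{KMX}; see \cite[Section 2.2]{Z} for the present setting.

Zinsl \cite[Theorem 1.1]{Z} showed that, for every $\eps>0$, the energy $\cE$ has a unique minimizer $z_\infty=(u_\infty,v_\infty)$. It has compact support, its potential $\psi_\infty$ is in $C^{2,\alpha}$, and
\[
u_\infty=\tfrac12[U_\infty]_-,\quad v_\infty=\tfrac12[V_\infty]_-,\qquad
U_\infty=U+\eps\psi_\infty-C_u,\quad V_\infty=V-\eps\psi_\infty-C_v,
\]
with constants $C_u,C_v$ and $[s]_\pm=\max(\pm s,0)$. Write $\cH=\cE-\cE(z_\infty)$. The main theorem of \cite{Z} states that, for \emph{sufficiently small} $\eps$ and every $\delta>0$,
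\begin{equation}\label{eq:old}
\metr(z(t),z_\infty)+\|z(t)-z_\infty\|_{L^2}\le C_\delta\big(1+\cH(z^0)\big)^{1+\delta}e^{-(\lambda_0-\bar L\eps)t}.
\end{equation}
For $\eps=0$ the right-hand side can be replaced by $C\sqrt{\cH(z^0)}\,e^{-\lambda_0t}$. We ask whether this ideal estimate holds for all $\eps>0$. The answer is yes if $U=V$, and no in general.

To state the results, define $\cI_w(u)=\int u|\xi|^2\dd x$ if
\begin{equation}\label{eq:xi}
\D(u^2)+u\,\D w=u\xi
\end{equation}
in distributions for some $\xi\in L^2(u\dd x)$, and $\cI_w(u)=\infty$ otherwise. The \emph{dissipation} is
\[
\cD(z)=\cI_{U+\eps\psi}(u)+\cI_{V-\eps\psi}(v),
\]
and $z$ is \emph{stationary} if $\cD(z)=0$. The minimizer is stationary. Two conditions will be central:
\begin{itemize}
\item[(S)] $z_\infty$ is the only stationary state.
\item[(N)] $\D U_\infty\ne0$ on $\{u_\infty=0\}$, and $\D V_\infty\neq0$ on $\{v_\infty=0\}$.
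\end{itemize}

\begin{theorem}[Stationary states]\label{thm:stat}
Let $\eps>0$ be arbitrary.
\begin{itemize}
\item[(a)] If $U=V$, then \textup{(S)} and \textup{(N)} hold, and $\psi_\infty=0$.
\item[(b)] If $U$ and $V$ are radially symmetric about the same point, then \textup{(S)} and \textup{(N)} hold.
\item[(c)] There are $a\in\R^3$ and $K\ge1$ such that, for $U=\frac12|x-a|^2$ and $V=\frac K2|x|^2$, there is a continuum of stationary states. Each of them is a time-independent solution.
\end{itemize}
\end{theorem}

By (c), there is no value of $\eps$ for which \eqref{eq:old} holds, with any positive rate, for all admissible potentials. Also, the uniqueness in \cite[Theorem 1.1]{Z} does not extend from minimizers to stationary states. Our second result identifies the obstructions to an entropy-dissipation inequality. Perturbations $p$ of a potential are measured by $|\D p(0)|+\|\D^2p\|_{L^\infty}$.

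\begin{theorem}[Entropy-dissipation inequality]\label{thm:eed}
Let $\eps>0$ be arbitrary. Conditions \textup{(S)} and \textup{(N)} both hold for $(U,V)$ if and only if there is $\Lambda>0$ such that the inequality
\begin{equation}\label{eq:eed}
\cD(z)\ge2\Lambda\cH(z)\qquad\text{for all states }z
\end{equation}
holds for every admissible pair of potentials in a neighbourhood of $(U,V)$.
\end{theorem}

In particular, the set of pairs satisfying (S) and (N) is open, so that exact symmetry is not needed in Theorem \ref{thm:stat}(a),(b) for these two conditions. Our main result is the following.

\begin{theorem}[Exponential convergence]\label{thm:conv}
In each of the cases below there is $C>0$ such that every solution, with an arbitrary initial state $z^0$, satisfies for all $t\ge0$
\begin{equation}\label{eq:conv}
\metr(z(t),z_\infty)+\|z(t)-z_\infty\|_{L^2}+\sqrt{\cH(z(t))}\le C\sqrt{\cH(z^0)}\,e^{-\Lambda t}.
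\end{equation}
\begin{itemize}
\item[(a)] $U=V$, $\eps>0$ is arbitrary, and $\Lambda=\lambda_0$.
\item[(b)] $\eps>0$ is arbitrary, \textup{(S)} and \textup{(N)} hold (for instance, $U$ and $V$ are radial about the same point), and $\Lambda=\Lambda(U,V,\eps)>0$. If moreover $U_\infty$ and $V_\infty$ are $\lambda$-convex with $0<\lambda\le\lambda_0$, one can take $\Lambda=\lambda$.
\item[(c)] $U,V$ are arbitrary, $\eps\le\bar\eps$, and $\Lambda=\lambda_0-\bar L\eps>0$. Here $\bar\eps$, $\bar L$ and $C$ depend only on $\lambda_0$ and $\lambda_1$.
\end{itemize}
\end{theorem}

The rate in (a) and the exponent $1/2$ of $\cH(z^0)$ are optimal. For $U\ne V$, a loss of order $\eps$ in the constant of \eqref{eq:eed} is in general unavoidable. Both facts are shown in Section \ref{sec:opt}. The constant $C$ in (a) and (b) and the general rate in (b) come from a compactness argument and are not explicit. We do not describe the dynamics when (S) fails.

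System \eqref{eq:pnp} models two species of opposite charge. For linear diffusion, exponential convergence is known from \cite{AMT,BD}; see also \cite{Li}. For nonlinear diffusion, Biler, Dolbeault and Markowich \cite{BDM} treat a coupling that vanishes as $t\to\infty$, and Di Francesco and Wunsch \cite{DW} treat one space dimension. Beck, Matthes and Zizza \cite{BMZ} carry the strategy of \cite{Z} over to local couplings, again of small strength. Hao, Kong, Lam and Liu \cite{HKLL} obtain, by compactness, an entropy-dissipation inequality on energy sublevels for a steric model in a bounded domain, where the equilibrium is a positive constant. We know of no earlier rate for \eqref{eq:pnp} beyond small $\eps$.

The difficulty is the vacuum. Stationary drift-diffusion models with vacuum go back to \cite{MU}. Already for a scalar equation, a stationary density can fill different potential wells to different levels \cite{BH}, so strict convexity of $\cE$ does not imply (S). For one species with Newtonian or related repulsion and radial confinement, uniqueness of stationary states is proved in \cite{ST,CGPS}, in the second paper by a maximum principle. Here the species attract each other, and one can trap the other.

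We prove (S) by comparing the filling levels of the two species at extremal points of $\psi$. For \eqref{eq:eed} we freeze the electric potential at the \emph{current} state, a device familiar from mean-field Langevin dynamics \cite{Ch}. This leaves a scalar inequality with a nonconvex potential, which we derive from (N) by a Hardy-type identity. For the optimal rate we show that the failure of geodesic convexity is of lower order both for small and for large energies. The auxiliary entropy built from $U_\infty$ and $V_\infty$ is taken from \cite{Z}.

Section \ref{sec:pre} collects basic estimates. Theorems \ref{thm:stat}, \ref{thm:eed} and \ref{thm:conv} are proved in Sections \ref{sec:stat}, \ref{sec:eed} and \ref{sec:conv}, respectively.

\section{Preliminaries}\label{sec:pre}

\subsection{Newtonian potentials and scalar entropies}
We write $\|\cdot\|_p$ for the $L^p$ norm, $[\cdot]_{\alpha}$ for the H\"older seminorm, and $\jx=(1+|x|^2)^{1/2}$. For $\varphi=\G*\rho$ with $\rho\in L^1\cap L^2$,
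\begin{gather}
\|\D\varphi\|_2^2=\int\rho\varphi\le C\|\rho\|_{6/5}^2,\qquad \|\D\varphi\|_6\le C\|\rho\|_2,\qquad [\D\varphi]_{2/3}\le C\|\rho\|_9,\label{eq:pot1}\\
\|\varphi\|_\infty\le C\|\rho\|_1^{1/3}\|\rho\|_2^{2/3},\qquad \|\D\varphi\|_\infty\le C\|\rho\|_1^{1/4}\|\rho\|_9^{3/4}.\label{eq:pot2}
\end{gather}
The first line follows from the Hardy-Littlewood-Sobolev, Calder\'on-Zygmund and Morrey inequalities. The second follows by splitting the kernel at a suitable radius. Moreover $\varphi$ is continuous and vanishes at infinity. If $\rho$ is H\"older continuous and supported in a fixed ball, then $\varphi\in C^2$, and $\|\D^2\varphi\|_\infty$ is controlled by the H\"older norm of $\rho$.

For a continuous $w$ of quadratic growth, let $\cF_w(u)=\int(u^2+uw)$. We call $w$ \emph{normalized} if $u_w=\frac12[w]_-$ has mass one. This is achieved by adding a unique constant to $w$. For normalized $w$,
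\begin{equation}\label{eq:L}
\cL_w(u):=\cF_w(u)-\cF_w(u_w)=\int\big((u-u_w)^2+u[w]_+\big)\dd x.
\end{equation}
Since the electric energy is quadratic, any two states satisfy
\begin{equation}\label{eq:exp}
\begin{split}
\cE(\tilde z)-\cE(z)&=\cF_{U+\eps\psi}(\tilde u)-\cF_{U+\eps\psi}(u)\\
&\quad+\cF_{V-\eps\psi}(\tilde v)-\cF_{V-\eps\psi}(v)+\frac\eps2\|\D\tilde\psi-\D\psi\|_2^2 .
\end{split}
\end{equation}
Let $\phi=\psi-\psi_\infty$, and let $w,\tilde w$ be the normalizations of $U+\eps\psi$ and $V-\eps\psi$. Applying \eqref{eq:exp} to $z$ and $z_\infty$ in both orders gives
\begin{align}
\cH(z)&=\cL_{U_\infty}(u)+\cL_{V_\infty}(v)+\frac\eps2\|\D\phi\|_2^2,\label{eq:H}\\
\cH(z)&\le\cL_w(u)+\cL_{\tilde w}(v).\label{eq:frozen}
\end{align}
In particular, $z=z_\infty$ whenever $u=u_w$ and $v=u_{\tilde w}$.

Now let $w\in C^2$ be $\lambda$-convex with $\lambda>0$ and bounded Hessian. Suppose that $\cI_w(u)<\infty$, with $\xi$ as in \eqref{eq:xi}, and let $T$ be the optimal transport map from $u$ to $\tilde u$. Geodesic convexity of $\int u^2$ gives
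\begin{equation}\label{eq:tangent}
\cF_w(u)-\cF_w(\tilde u)+\frac\lambda2\W(u,\tilde u)^2\le\int u\,\xi\cdot(x-T)\dd x;
\end{equation}
see \cite[Section 10.1.1 and Theorem 10.4.6]{AGS}. For normalized $w$, this implies the well-known inequalities \cite{O,CJMTU}
\begin{equation}\label{eq:lsi}
\frac\lambda2\W(u,u_w)^2\le\cL_w(u)\le\frac1{2\lambda}\cI_w(u).
\end{equation}

\subsection{States of finite dissipation}

\begin{lemma}\label{lem:apriori}
Let $\cD(z)<\infty$ and $I=\cI_U(u)+\cI_V(v)$. With $C$ depending only on $\lambda_0$, $\lambda_1$ and an upper bound for $\eps$,
\begin{gather}
\|\D u^{3/2}\|_2^2+\|\D v^{3/2}\|_2^2+\|u\|_9^3+\|v\|_9^3+\|\D\psi\|_\infty^4\le C(1+I),\label{eq:ap1}\\
I\le C(1+\cD(z)),\qquad 2\lambda_0\cE(z)\le\cD(z)+C(1+\cD(z))^{3/4}.\label{eq:ap2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\int(u+v)|\D\psi|^2\le\|u+v\|_{3/2}\|\D\psi\|_6^2<\infty$, so $I$ is finite. By \eqref{eq:lsi},
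\begin{equation}\label{eq:FU}
2\lambda_0\big(\cF_U(u)+\cF_V(v)\big)\le I+C.
\end{equation}
Write $\D(u^2)=u\eta$. Since $|\D U|^2\le2\lambda_1U$, it follows that $\int u|\eta|^2\le C(1+I)$. The chain rule, applied to $(u^2+\delta)^{3/4}$ with $\delta\to0$, gives $\D u^{3/2}=\frac34\sqrt u\,\eta$. The same holds for $v$, and Sobolev's inequality and \eqref{eq:pot2} yield \eqref{eq:ap1}. Consequently
\[
\sqrt I\le\sqrt{\cD}+\sqrt2\,\eps\|\D\psi\|_\infty\le\sqrt{\cD}+C(1+I)^{1/4}.
\]
This gives first $I\le C(1+\cD)$ and then $I\le\cD+C(1+\cD)^{3/4}$. Finally, $\|\D\psi\|_2^2\le2\|\psi\|_\infty\le C(1+I)^{1/3}$ by \eqref{eq:pot2} and \eqref{eq:FU}. Together with \eqref{eq:FU}, these bounds prove \eqref{eq:ap2}.
\end{proof}

\subsection{Minimizing movement}
The next lemma turns inequalities between $\cD$ and $\cH$ into decay estimates.

\begin{lemma}\label{lem:decay}
Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing and locally Lipschitz with $\Phi(0)=0$, and suppose that $\cD\ge\Phi(\cH)$ on all states. Let $h'=-\Phi(h)$ and $h(0)=\cH(z^0)$. Then every solution starting from $z^0$ satisfies
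\[
\cH(z(t))\le h(t),\qquad \metr(z(t),z(t+1))^2\le2h(t)\qquad(t\ge0).
\]
\end{lemma}

\begin{proof}
Fix a state $z'$ and let $y_r=(u,v)$ minimize $\frac1{2r}\metr(\cdot,z')^2+\cE$. We first check that
\begin{equation}\label{eq:slope}
\cD(y_r)\le\metr(y_r,z')^2/r^2.
\end{equation}
For $\zeta\in C_c^\infty(\R^3;\R^3)$ let $u_s=(\mathrm{id}+s\zeta)_\#u$. As $\partial_su_s$ is the divergence of a field bounded in $L^2$, we have $\|\D\G*(u_s-u)\|_2=O(s)$. Also $\W(u_s,u)\le|s|\|\zeta\|_{L^2(u\dd x)}$. Minimality and \eqref{eq:exp} therefore give, as $s\to0$,
\[
\Big|\int\big(-u^2\dv\zeta+u\,\zeta\cdot\D(U+\eps\psi)\big)\dd x\Big|\le\frac{\W(u,u')}r\|\zeta\|_{L^2(u\dd x)}.
\]
The Riesz representation theorem and the same argument for $v$ prove \eqref{eq:slope}.

By \cite[Lemma 3.1.2 and Theorem 3.1.4]{AGS}, $r\mapsto\cE(y_r)$ is nonincreasing, and De Giorgi's identity holds:
\[
\cE(z')-\cE(y_\tau)=\frac{\metr(y_\tau,z')^2}{2\tau}+\int_0^\tau\frac{\metr(y_r,z')^2}{2r^2}\dd r .
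\]
With \eqref{eq:slope}, the right-hand side is at least $\tau\Phi(\cH(y_\tau))$. Hence
\[
\cH(z_\tau^n)+\tau\Phi(\cH(z_\tau^n))\le\cH(z_\tau^{n-1}).
\]
So $\cH(z_\tau^n)$ lies below the implicit Euler approximation of $h$, which converges to $h$. Summing $\metr(z_\tau^n,z_\tau^{n-1})^2\le2\tau(\cH(z_\tau^{n-1})-\cH(z_\tau^n))$ and using the Cauchy-Schwarz inequality, we also get
\[
\metr(z_\tau(t),z_\tau(t+1))^2\le2(1+\tau)\cH(z_\tau(t)).
\]
Both claims follow because $\cE$ and $\metr$ are narrowly lower semicontinuous.
\end{proof}

\section{The stationary states}\label{sec:stat}

This section contains the proof of Theorem \ref{thm:stat}. For a stationary state we write
\[
w_u=U+\eps\psi,\quad w_v=V-\eps\psi,\qquad \mu_u=2u+w_u,\quad \mu_v=2v+w_v.
\]

\begin{lemma}\label{lem:flood}
Let $z$ be stationary. Then $u,v$ are Lipschitz continuous with compact support, and $\psi\in C^2$ has bounded Hessian. The following statements hold, and \textup{(a)} and \textup{(b)} hold for $v$ as well.
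\begin{itemize}
\item[(a)] If $\Gamma$ is connected, $x\in\Gamma$ and $w_u<\mu_u(x)$ on $\Gamma$, then $\mu_u$ is constant on $\overline\Gamma$.
\item[(b)] If $\Gamma$ is connected and $w_u|_\Gamma$ is maximal at $x\in\Gamma$, then $u\ge u(x)$ on $\Gamma$.
\item[(c)] For small $\tau$, the scheme \eqref{eq:jko} with $z^0=z$ is constant.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:apriori}, $u\in L^9$ and $\D\psi$ is bounded and continuous. From $\D(u^2)=-u\D w_u$ we see that $u$ is continuous, that $u^2\in C^1$, and that $\mu_u$ is locally constant on $\{u>0\}$. Each component of $\{u>0\}$ is therefore bounded, and the maximum point of $u$ in it is a critical point of $w_u$. All critical points lie in a fixed ball. So $\mu_u$ is bounded on $\{u>0\}$, and this set is bounded. The regularity claims follow.

(a) On the set $\{y\in\Gamma:\mu_u(y)=\mu_u(x)\}$ we have $u>0$. It is thus open as well as closed in $\Gamma$.

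(b) This is trivial if $u(x)=0$, and follows from (a) otherwise.

(c) Let $\kappa=\eps\|\D^2\psi\|_\infty$, and consider a ray $x+te$, $t\geq0$, with $u(x)>0$ and $|e|=1$. At the first zero of $u$ on the ray we have $\partial_ew_u\ge0$. Beyond that point, $\partial_ew_u\ge-\kappa t$. The derivative of $\mu_u$ along the ray vanishes where $u>0$, and equals $\partial_ew_u$ for almost every $t$ at which $u=0$. Hence $\mu_u(y)\ge\mu_u(x)-\frac\kappa2|y-x|^2$ for all $y$. Integration against an optimal plan gives
\[
\cF_{w_u}(\tilde u)-\cF_{w_u}(u)=\|\tilde u-u\|_2^2+\int\mu_u(\tilde u-u)\ge\|\tilde u-u\|_2^2-\frac\kappa2\W(u,\tilde u)^2.
\]
The same holds for $v$. By \eqref{eq:exp}, $z$ is the unique minimizer of $\frac1{2\tau}\metr(\cdot,z)^2+\cE$ if $\kappa\tau\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
\step{(a) Equal potentials}
Let $z$ be stationary, let $x_*$ be the minimum point of $U$, and suppose that $\psi\not\equiv0$. The total charge is zero, so the mean of $\psi$ over any large sphere vanishes. As $\psi\to0$ at infinity, $\psi$ attains its maximum $M$ and its minimum $m<M$. Pick boundary points $x_0$ of $\{\psi=M\}$ and $x_1$ of $\{\psi=m\}$. Since $\Delta\psi=v-u$, the strong maximum principle gives
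\begin{equation}\label{eq:x01}
x_0\in\overline{\{u>v\}},\qquad x_1\in\overline{\{v>u\}}.
\end{equation}

We claim that $\mu_u$ is constant on $\{U\le U(x_0)\}$. We may assume that $e:=x_*-x_0\ne0$. Since $\D\psi(x_0)=0$, we have $e\cdot\D w_u<0$ near $x_0$. Fix a small $\sigma\in(0,1)$. For $y$ close to $x_0$ with $u(y)>0$, Lemma \ref{lem:flood}(a) on the segment $[y,y+\sigma e]$ gives $\mu_u(y+\sigma e)=\mu_u(y)$. By \eqref{eq:x01} we can let $y\to x_0$, so $\mu_u(x_0+\sigma e)=\mu_u(x_0)$. The convex set $\{U<U(x_0)\}$ contains $x_0+\sigma e$, and on it $w_u<U(x_0)+\eps M\le\mu_u(x_0)$. The claim follows from Lemma \ref{lem:flood}(a). In the same way, $\mu_v$ is constant on $\Sigma=\{U\le U(x_1)\}$.

Exchanging the species if necessary, we may assume that $U(x_0)\le U(x_1)$. Then $x_0\in\Sigma$ and $x_1\ne x_*$. Put $\alpha=\mu_u(x_0)=\mu_u(x_*)$ and $\beta=\mu_v(x_1)=\mu_v(x_0)$. By \eqref{eq:x01},
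\[
\alpha-\beta=2(u-v)(x_0)+2\eps M\ge2\eps M.
\]
Since $\beta\ge U(x_1)-\eps m$, we have on $\Sigma$
\[
\alpha-w_u\ge\beta+\eps M-U\ge\eps(M-m)>0.
\]
Lemma \ref{lem:flood}(a) shows that $\mu_u=\alpha$ on all of $\Sigma$. Therefore
\[
2(u-v)(x_1)=\alpha-\beta-2\eps m\ge2\eps(M-m)>0,
\]
which contradicts \eqref{eq:x01}.

Thus $\psi=0$ and $u=v$. Every component of $\{u>0\}$ contains the only critical point $x_*$ of $U$, and so $u=\frac12[\mu_u(x_*)-U]_+$. The mass determines $\mu_u(x_*)$. This proves (S) and (N).

\step{(b) Radial potentials}
Let the centre be the origin and let $z$ be stationary. Suppose that $\psi$ is not radial. Since $\psi$ vanishes at infinity, we can choose $R$ large and then $\delta>0$ small such that the maximum of
\[
\psi(x)-\psi(y)+\delta|x|^2\qquad\text{over }|x|=|y|\le R
\]
is attained at a pair with $|x|=|y|<R$. Write $y=Ox$ with $O$ orthogonal. The function $\psi-\psi\circ O+\delta|\cdot|^2$ has a local maximum at $x$. Taking its Laplacian, we find
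\[
(u-v)(x)\ge(u-v)(y)+6\delta.
\]
On the sphere through $x$ and $y$, however, $w_u$ is maximal at $x$ and $w_v$ is maximal at $y$. Lemma \ref{lem:flood}(b) gives $u(y)\ge u(x)$ and $v(x)\ge v(y)$, a contradiction. So $\psi$ is radial. By Lemma \ref{lem:flood}(b), so are $u$ and $v$.

Let $p(r)=r^2w_u'(r)$. Then $p(0)=0$ and $p'=r^2(\Delta U+\eps v-\eps u)$, which is positive wherever $u=0$ and $r>0$. We claim that
\begin{equation}\label{eq:radial}
w_u'(r)>0\qquad\text{whenever }r>0\text{ and }u(r)=0.
\end{equation}
Otherwise $u(r_1)=0$ and $p(r_1)\le0$ for some $r_1>0$. Then $p<0$ on a maximal interval $(r_0,r_1)$, and $p(r_0)=0$. On this interval $(u^2)'=-uw_u'\ge0$, so $u=0$ and $p'>0$ there. This gives $p(r_1)>0$, which is absurd.

By \eqref{eq:radial} and $(u^2)'=-uw_u'$, once $u$ vanishes at some $r>0$, it vanishes at all larger radii. If $u(0)=0$, then $p>0$ for small $r>0$, so $u$ would vanish near the origin and hence everywhere. Thus $\{u>0\}$ is a ball, and $w_u'>0$ on its complement. It follows that $u=\frac12[\mu_u(0)-w_u]_+$. The same applies to $v$, so $z=z_\infty$ by \eqref{eq:frozen}. Condition (N) follows from \eqref{eq:radial}.

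\step{(c) A continuum of stationary states}
We choose parameters $R$, $\rho\in(0,\frac12)$, $s_0\in(0,1)$ and $K\ge1$, in this order. Let $|a|=R+2$, $A_0=\B_1(0)$ and $A_1=\B_R(a)$. For $0<s<s_0$, minimize $\cE$ over all states such that $u$ has mass $s$ in $A_0$ and mass $1-s$ in $A_1$. A minimizer exists by the direct method. Its Euler-Lagrange equations are
\[
u=\tfrac12[c_i-w_u]_+\ \text{ on }A_i,\qquad v=\tfrac12[c-w_v]_+\ \text{ on }\R^3,
\]
with constants $c_0,c_1,c$, where $w_u=U+\eps\psi$ and $w_v=V-\eps\psi$ are continuous. We shall show that $w_u>c_i$ on $\partial A_i$. Then $u$ vanishes near $\partial A_0\cup\partial A_1$, and the minimizer is stationary. Different $s$ give different states, and Lemma \ref{lem:flood}(c) completes the proof.

Comparison with piecewise constant densities gives $\cE\le CK$, with $C=C(\eps,R)$. Thus $\eps\|\psi\|_\infty\le CK^{1/3}$ by \eqref{eq:pot2}. If $v$ were positive somewhere outside $\B_\rho(0)$, then $c\ge\frac K2\rho^2-CK^{1/3}$, and so
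\[
2v\ge\tfrac K2(\rho^2-|x|^2)-2CK^{1/3}\qquad\text{on }\B_\rho(0).
\]
For large $K$ this contradicts $\int v=1$. Hence $v=0$ outside $\B_\rho(0)$. In particular $\G*v\le1$ and $w_u\ge U-\eps$ on $\{|x|\ge1\}$. We shall use that the Newtonian potential of the indicator of a ball of radius $r$ is at most $r^2/2$ everywhere, and at least $r^2/3$ in the ball.

Suppose that $w_u\le c_1$ somewhere on $\partial A_1$. Then $c_1\ge R^2/2-\eps$, and on $A_1$
\[
2u+\eps\G*u\ge\tfrac12(R^2-|x-a|^2)-\eps.
\]
Integration over $A_1$ gives $2+\frac\eps2R^2\ge\frac{4\pi}{15}R^5-\frac{4\pi}3\eps R^3$. We fix $R=R(\eps)$ so large that this is false.

Suppose that $w_u\le c_0$ somewhere on $\partial A_0$. Then $c_0\ge-\eps$. The part of $u$ in $A_1$ has potential at most $1$ on $A_0$. With $M=2\eps+\frac12(R+3)^2$, we get on $A_0$
\[
2u+\eps\G*(u\mathbf 1_{A_0})\ge\eps\G*v-M.
\]
Integration over $\B_\rho(0)$ gives $s(2+\frac\eps2\rho^2)\ge\frac\eps3\rho^2-\frac{4\pi}3M\rho^3$. We fix $\rho$ so that the right-hand side is positive, and then $s_0$ so that the inequality is false for $s<s_0$. Finally we fix $K$ as required above; this choice is independent of $s$.
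\end{proof}

\section{Entropy and dissipation}\label{sec:eed}

We first study one species in a fixed potential that need not be convex, and then prove Theorem \ref{thm:eed}.

\subsection{The scalar inequality}

\begin{lemma}\label{lem:L9}
Let $w\in C^1$ be normalized, with $|\D w|\le M\jx$ and $w\ge\jx^2/M-M$. If $u$ is a probability density with finite second moment and $\|u\|_9\le M$, then
\[
\|u-u_w\|_9^4\le C(M)\big(\cI_w(u)+\cL_w(u)\big).
\]
\end{lemma}

\begin{proof}
Assume that $\cI_w(u)<\infty$, and let $f=u-u_w$. Since $\D(u_w^2)=-u_w\D w$,
\begin{equation}\label{eq:grad}
\D(u^2-u_w^2)=u\xi-f\D w.
\end{equation}
We estimate the right-hand side in $L^{9/5}$. First, $\|u\xi\|_{9/5}\le\|u\|_9^{1/2}\cI_w(u)^{1/2}$. On the bounded set $\{w\le1\}$ we have $|f\D w|\le C|f|$. On $\{w>1\}$ we have $|f\D w|\le C\sqrt u\sqrt{uw}$. H\"older's inequality and \eqref{eq:L} give $\|f\D w\|_{9/5}\le C\cL_w(u)^{1/2}$. As $f^2\le|u^2-u_w^2|$, Sobolev's inequality $\|g\|_{9/2}\le C\|\D g\|_{9/5}$ proves the claim.
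\end{proof}

\begin{proposition}\label{prop:scalar}
Assume \textup{(N)}. Let $w_n\in C^1$ be normalized, with
\[
\sup_x\Big(\frac{|w_n-U_\infty|}{\jx^2}+\frac{|\D w_n-\D U_\infty|}{\jx}\Big)\to0.
\]
Let $u_n$ be probability densities with finite second moments, bounded in $L^9$, with $u_n\to u_\infty$ in $L^1$. Then there is $c>0$ such that $\cI_{w_n}(u_n)\ge c\,\cL_{w_n}(u_n)$ for all large $n$. The analogous statement holds for $V_\infty$ and $v_\infty$.
\end{proposition}

\begin{proof}
We drop the index $n$, and all limits refer to $n\to\infty$. Write
\[
\bar u=u_w,\qquad f=u-\bar u,\qquad \ell=f^2+u[w]_+,\qquad \cL=\int\ell,\qquad \cI=\cI_w(u).
\]
If the claim fails, then $\cL>0$ and $\cI=o(\cL)$ along a subsequence. The functions $\bar u$ are uniformly Lipschitz, are supported in a fixed ball, and converge uniformly to $u_\infty$. Thus $f\to0$ in $L^p$ for $1\le p<9$. Lemma \ref{lem:L9} gives $\int|f|^5\le\|f\|_9^4\|f\|_{9/5}=o(\cL)$. Interpolating with $\int f^2\le\cL$, we obtain
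\begin{equation}\label{eq:small}
\int|f|^p=o(\cL)\qquad\text{for }2<p\le5.
\end{equation}

\step{A Hardy-type estimate}
Let $X=\D U_\infty/\jx^2$. This field is $C^1$, with $|X|\le C/\jx$ and $|\dv X|\le C/\jx^2$. By (N) and the uniform convexity of $U$, there are $c_0,\delta_0>0$ such that $X\cdot\D U_\infty\ge2c_0$ on $\{U_\infty\ge-\delta_0\}$. For large $n$, we thus have $X\cdot\D w\ge c_0$ on this set, and $|X\cdot\D w|\le C$ everywhere. Define
\[
\Psi=2\int_{\bar u}^ut(2t+w)\dd t=\tfrac43(u^3-\bar u^3)+w(u^2-\bar u^2).
\]
Since $\ell=\int_{\bar u}^u(2t+w)\dd t$, and $2t+w$ has the sign of $f$ for $t$ between $\bar u$ and $u$, we have $0\le\Psi\le2(\bar u+|f|)\ell$. Using $(2\bar u+w)\bar u=0$ and \eqref{eq:xi}, we compute
\[
\D\Psi=(2u+w)\D(u^2)+(u^2-\bar u^2)\D w=(2u+w)\,u\xi-\ell\,\D w .
\]
The field $\Psi X$ is integrable, because $u\in L^3$ has finite second moment. Its divergence is integrable by the bounds below. Therefore
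\begin{equation}\label{eq:hardy}
\int\ell\,X\cdot\D w=\int(2u+w)\,u\,\xi\cdot X+\int\Psi\dv X.
\end{equation}
As $2u+w=2f+[w]_+$ and $[w]_+\le C\jx^2$,
\[
\int u(2u+w)^2|X|^2\le C\int\big(f^2+|f|^3+u[w]_+\big)\le C\cL.
\]
So the first term on the right of \eqref{eq:hardy} is $O(\sqrt{\cI\cL})=o(\cL)$. For the second, note that $u=f$ where $w>0$. Hence
\[
\int\frac{|f|\ell}{\jx^2}\le\int|f|^3+C\int|f|^{3/2}\sqrt{u[w]_+}=o(\cL)
\]
by \eqref{eq:small}. We arrive at $\int\ell\,X\cdot\D w\le C\int\bar u\,\ell+o(\cL)$. Let $Q=\{U_\infty\le-\delta\}$ with $0<\delta\le\delta_0$. For large $n$, we have $\bar u\le\delta$ outside $Q$ and $\ell=f^2$ on $Q$. Fixing $\delta$ small enough, we can absorb the integral over the complement of $Q$ and get
\begin{equation}\label{eq:inner}
\cL\le C\int_Qf^2.
\end{equation}
In particular $\cL\to0$.

\step{The interior of the support}
The set $\Omega=\{U_\infty<0\}$ is connected. Indeed, the flow of $-\D U_\infty/|\D U_\infty|^2$ retracts $\R^3$ onto $\{U_\infty\le-\delta_0\}$, which is therefore connected, and it joins every point of $\Omega$ to this set within $\Omega$.

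Let $B$ be a ball with closure in $\Omega$. For large $n$, $\bar u$ is bounded away from zero on $B$, and $\D w=-2\D\bar u$ there. By \eqref{eq:grad}, the function $g=(u^2-\bar u^2)/\bar u=2f+f^2/\bar u$ satisfies
\[
\D g=\frac{u\xi}{\bar u}-\frac{f^2\D\bar u}{\bar u^2}\qquad\text{in }B.
\]
Using \eqref{eq:small} and $\cL\to0$, we find
\begin{gather*}
\|\D g\|_{L^{6/5}(B)}\le C\big(\sqrt{\cI}+\|f\|_{12/5}^2\big)=o(\sqrt{\cL}),\\
\|g-2f\|_{L^2(B)}\le C\|f\|_4^2=o(\sqrt{\cL}).
\end{gather*}
By the Sobolev-Poincar\'e inequality, $f/\sqrt{\cL}$ is within $o(1)$ of a constant in $L^2(B)$. Also $\|f/\sqrt{\cL}\|_2\le1$. Since $\Omega$ is connected, a subsequence of $f/\sqrt{\cL}$ converges in $L^2_{\mathrm{loc}}(\Omega)$ to a constant $k$. By \eqref{eq:inner}, $k\ne0$.

\step{The mass constraint}
Fix $\eta>0$. For large $n$ we have $w\ge\eta/2$ on $\{U_\infty\ge\eta\}$, so the integral of $|f|$ over this set is at most $2\cL/\eta=o(\sqrt{\cL})$. The integral of $|f|$ over $\{|U_\infty|<\eta\}$ is at most $|\{|U_\infty|<\eta\}|^{1/2}\sqrt{\cL}$. Since $\int f=0$, we obtain in the limit
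\[
|k|\,|\{U_\infty\le-\eta\}|\le|\{|U_\infty|<\eta\}|^{1/2}.
\]
By (N), the set $\{U_\infty=0\}$ is a hypersurface and has measure zero. Letting $\eta\to0$ gives $k=0$, a contradiction.
\end{proof}

\subsection{The coupled inequality}

\begin{proof}[Proof of Theorem \ref{thm:eed}]
\step{Sufficiency}
Assume (S) and (N), and suppose that the conclusion fails. Then there are admissible pairs $(U_n,V_n)\to(U,V)$ and states $z_n$ with $\cD_n(z_n)<\cH_n(z_n)/n$, where the index on a functional refers to the potentials. Lemma \ref{lem:apriori} applies with uniform constants. From $\cH_n\le\cE_n\le C(1+\cD_n)$ we get $\cD_n(z_n)\to0$. So the second moments of $u_n,v_n$ are bounded, and $u_n^{3/2},v_n^{3/2}$ are bounded in $W^{1,2}$. A subsequence of $z_n$ converges to a state $z$ in $L^p$ for all $1\le p<9$. By \eqref{eq:pot2}, $\psi_n\to\psi$ in $W^{1,\infty}$. Moreover
\[
\|\D(u_n^2)+u_n\D(U_n+\eps\psi_n)\|_1\le\cD_n(z_n)^{1/2}\to0,
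\]
and similarly for $v_n$. Hence $z$ is stationary for $(U,V)$, and $z=z_\infty$ by (S).

Let $w_n$ and $\tilde w_n$ be the normalizations of $U_n+\eps\psi_n$ and $V_n-\eps\psi_n$. The normalizing constants converge, so both sequences satisfy the hypotheses of Proposition \ref{prop:scalar}. With \eqref{eq:frozen}, we obtain for large $n$
\[
\cD_n(z_n)=\cI_{w_n}(u_n)+\cI_{\tilde w_n}(v_n)\ge c\big(\cL_{w_n}(u_n)+\cL_{\tilde w_n}(v_n)\big)\ge c\,\cH_n(z_n).
\]
This is a contradiction.

\step{Necessity}
Inequality \eqref{eq:eed} clearly implies (S). Suppose that (N) fails, say $\D U_\infty(x_0)=0$ and $U_\infty(x_0)\ge0$.

First let $U_\infty(x_0)>0$. For small $r$, take a smooth probability density $b$ supported in $\B_r(x_0)\subset\{U_\infty>\frac12U_\infty(x_0)\}$, and set $z_s=((1-s)u_\infty+sb,v_\infty)$. By \eqref{eq:H}, $\cH(z_s)\ge\frac s2U_\infty(x_0)$. The fields $\xi$ in $\cD(z_s)$ are bounded by $C_rs$ on the supports of $u_\infty$ and $v_\infty$, respectively, and by $Cr+C_rs$ on the support of $b$. Thus $\cD(z_s)\le Csr^2+C_rs^2$. Letting $s\to0$ and then $r\to0$, we see that \eqref{eq:eed} fails for every $\Lambda>0$.

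If $U_\infty(x_0)=0$, take $\chi\in C_c^\infty$ with $0\le\chi\le1$, $\chi=1$ near $x_0$, and $\chi=0$ somewhere in $\{u_\infty>0\}$. For $t>0$ let $w^t=U_\infty+t\chi-c_t$ be normalized. Comparing masses gives $0\le c_t<t$. So $w^t(x_0)>0$, and $\D w^t(x_0)=0$. Put
\[
u^t=\tfrac12[w^t]_-,\quad \psi^t=\G*(u^t-v_\infty),\quad U^t=w^t-\eps\psi^t,\quad V^t=V_\infty+\eps\psi^t.
\]
As $t\to0$, $u^t\to u_\infty$ in $C^{0,1/2}$, with supports in a fixed ball. Hence, up to additive constants, $(U^t,V^t)$ is admissible for small $t$ and converges to $(U,V)$. By \eqref{eq:frozen}, its minimizer is $(u^t,v_\infty)$, with $w^t$ in the role of $U_\infty$. By the first case, \eqref{eq:eed} fails for $(U^t,V^t)$.
\end{proof}

\section{Convergence to equilibrium}\label{sec:conv}

We make the constant in \eqref{eq:eed} precise in two situations and then prove Theorem \ref{thm:conv}. Throughout, $\phi=\psi-\psi_\infty$ and $\cL=\cL_{U_\infty}(u)+\cL_{V_\infty}(v)$.

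\subsection{Convex effective potentials}

\begin{proposition}\label{prop:sharp}
Suppose that \eqref{eq:eed} holds for some $\Lambda>0$, and that $U_\infty,V_\infty$ are $\lambda$-convex with $0<\lambda\le\lambda_0$. Then there is $C_0>0$ such that, on all states,
\[
\cD\ge\frac{2\lambda\cH}{1+C_0\,\omega(\cH)},\qquad \omega(s)=\min\big(s^{1/12},s^{-1/4}\big).
\]
\end{proposition}

\begin{proof}
We may assume that $\cD<2\lambda\cH$. By \eqref{eq:eed}, $\cD$ and $\cH$ are then comparable. It thus suffices to show that
\begin{equation}\label{eq:goal}
2\lambda\cH\le\cD+C\,\cH\,\omega(\cH).
\end{equation}
For $\cH\ge1$ this follows from \eqref{eq:ap2}, since $\cH\le\cE$.

Let $\cH\le1$. Then $u,v$ are bounded in $L^9$ by Lemma \ref{lem:apriori}. By \eqref{eq:pot1} and \eqref{eq:H},
\[
\cI_{U_\infty}(u)\le2\cD+2\eps^2\|u\|_{3/2}\|\D\phi\|_6^2\le C\cH,
\]
and similarly for $v$. Lemma \ref{lem:L9} and \eqref{eq:pot1} give
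\[
[\D\phi]_{2/3}\le C\|z-z_\infty\|_9\le C\cH^{1/4}.
\]
Let $\xi_u$ be the field in \eqref{eq:xi} for the potential $U+\eps\psi$. The field for $U_\infty$ is $\xi_u-\eps\D\phi$. With the optimal map $T$ from $u$ to $u_\infty$, inequality \eqref{eq:tangent} reads
\[
\cL_{U_\infty}(u)+\frac\lambda2\W(u,u_\infty)^2+\eps\int u\,\D\phi\cdot(x-T)\le\int u\,\xi_u\cdot(x-T).
\]
By Taylor's formula and Jensen's inequality,
\[
\Big|\int u\,\D\phi\cdot(x-T)-\int\phi\,(u-u_\infty)\Big|\le[\D\phi]_{2/3}\W(u,u_\infty)^{5/3}.
\]
We add the corresponding estimate for $v$, in which $\phi$ has the opposite sign. Writing $d=\metr(z,z_\infty)$, we obtain
\[
\cL+\eps\|\D\phi\|_2^2+\frac\lambda2d^2\le\sqrt{\cD}\,d+C\cH^{1/4}d^{5/3}.
\]
The first two terms add up to at least $\cH$. Moreover $\sqrt{\cD}\,d-\frac\lambda2d^2\le\cD/(2\lambda)$, and $d^2\le2\cH/\lambda$ by \eqref{eq:lsi}. Hence $\cH\le\cD/(2\lambda)+C\cH^{13/12}$, which is \eqref{eq:goal}.
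\end{proof}

\subsection{Weak coupling}

\begin{proposition}\label{prop:weak}
There are $\bar\eps,\bar L>0$, depending only on $\lambda_0$ and $\lambda_1$, such that \eqref{eq:eed} holds with $\Lambda=\lambda_0-\bar L\eps\ge\lambda_0/2$ for all $\eps\le\bar\eps$.
\end{proposition}

\begin{proof}
Let $\eps\le1$. All constants in this proof depend only on $\lambda_0$ and $\lambda_1$.

\step{Bounds on the minimizer}
Testing $\cE$ with unit balls centred at the minimum points of $U$ and $V$ gives $\cE(z_\infty)\le C$. Thus $\|\psi_\infty\|_\infty\le C$, and the mass constraints give $C_u,C_v\le C$. So $u_\infty$ and $v_\infty$ are bounded by $C$ and supported in balls of radius $C$ around these points. This bounds $\D\psi_\infty$, then the Lipschitz constants of $u_\infty,v_\infty$, and then $\D^2\psi_\infty$. Hence $U_\infty,V_\infty$ are $\lambda$-convex with $\lambda=\lambda_0-C\eps$. We take $\eps$ so small that $\lambda\ge\lambda_0/2$.

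\step{Comparison of entropies}
Since $u-u_\infty$ has mean zero and is negative only on the support of $u_\infty$, we have $\|u-u_\infty\|_1\le C\|u-u_\infty\|_2$. The same holds for $v$. By interpolation and \eqref{eq:pot1}, $\|\D\phi\|_2^2\le C\cL$. Let $\cD(z)<\infty$ and $J=\cI_{U_\infty}(u)+\cI_{V_\infty}(v)$. By \eqref{eq:H} and \eqref{eq:lsi},
\begin{equation}\label{eq:HJ}
2\lambda\cH\le2\lambda(1+C\eps)\cL\le(1+C\eps)J.
\end{equation}

\step{Comparison of dissipations}
We claim that $P:=\int(u+v)|\D\phi|^2\le CJ$. If $J\le1$, then $\cL\le C$, so $u$ and $v$ are bounded in $L^{3/2}$. As in \cite{Z}, we get
\[
P\le\|u+v\|_{3/2}\|\D\phi\|_6^2\le C\cL\le CJ.
\]
If $J\ge1$, then $\cI_U(u)+\cI_V(v)\le CJ$, and \eqref{eq:ap1} gives $P\le2\|\D\phi\|_\infty^2\le CJ^{1/2}\le CJ$. This proves the claim. Consequently
\[
\sqrt{\cD}\ge\sqrt J-\eps\sqrt P\ge(1-C\eps)\sqrt J.
\]
Together with \eqref{eq:HJ}, this proves the proposition.
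\end{proof}

\subsection{Exponential decay}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
In case (c), and for the first assertion of (b), inequality \eqref{eq:eed} holds by Proposition \ref{prop:weak} and Theorem \ref{thm:eed}, respectively. Lemma \ref{lem:decay} applies with $\Phi(s)=2\Lambda s$ and $h(t)=\cH(z^0)e^{-2\Lambda t}$.

For the second assertion of (b), Proposition \ref{prop:sharp} allows us to take the increasing, locally Lipschitz function $\Phi(s)=2\lambda s/(1+C_0\omega(s))$. If $h(0)>0$, then
\[
2\lambda t=\int_{h(t)}^{h(0)}\frac{1+C_0\omega(s)}s\dd s\le\log\frac{h(0)}{h(t)}+16C_0,
\]
because $\int_0^\infty\omega(s)\dd s/s=16$. Thus $h(t)\le e^{16C_0}\cH(z^0)e^{-2\lambda t}$. Case (a) is a special case of this, since Theorem \ref{thm:stat}(a) gives (S), (N) and $U_\infty=V_\infty=U-C_u$.

In every case, therefore, $\cH(z(t))\le h(t)\le C\cH(z^0)e^{-2\Lambda t}$. By \eqref{eq:H}, this also bounds $\|z(t)-z_\infty\|_{L^2}^2$. In particular $z(t+j)\to z_\infty$ narrowly as $j\to\infty$. We bound the distance by the length of the trajectory, as in \cite{OV}. Lower semicontinuity and Lemma \ref{lem:decay} give
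\[
\metr(z(t),z_\infty)\le\sum_{j=0}^\infty\sqrt{2h(t+j)}\le\frac{C\sqrt{\cH(z^0)}}{1-e^{-\Lambda}}\,e^{-\Lambda t}.
\]
This proves \eqref{eq:conv}. In case (c) we have $\Lambda\ge\lambda_0/2$, so the constant depends only on $\lambda_0$ and $\lambda_1$.
\end{proof}

\subsection{Optimality}\label{sec:opt}

\begin{proposition}
\begin{itemize}
\item[(a)] Let $U=V=\frac{\lambda_0}2|x|^2$, $\eps>0$, $b\in\R^3$ and $z^0=z_\infty(\cdot-b)$. Then $\cH(z^0)=\lambda_0|b|^2$, and every solution satisfies
\[
\metr(z(t),z_\infty)\ge\sqrt{2\cH(z^0)/\lambda_0}\;e^{-\lambda_0t}.
\]
\item[(b)] Let $U=\frac12|x-a|^2$ and $V=\frac12|x+a|^2$, with $|a|$ fixed and large. There is $c>0$ such that, for all small $\eps$, inequality \eqref{eq:eed} requires $\Lambda\le1-c\eps$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The value of $\cH(z^0)$ is immediate, since $u_\infty=v_\infty$ is radial. Let $\beta^n=\int x(u_\tau^n+v_\tau^n)$. Translating both components simultaneously in \eqref{eq:jko} shows that $(1+\lambda_0\tau)\beta^n=\beta^{n-1}$. The second moments are bounded, so in the limit $\int x(u(t)+v(t))=2be^{-\lambda_0t}$. The modulus of this vector is at most $\sqrt2\,\metr(z(t),z_\infty)$.

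(b) Let $e=a/|a|$. As in the proof of Proposition \ref{prop:weak}, $u_\infty$ and $v_\infty$ are supported in $\B_C(a)$ and $\B_C(-a)$, with $C$ independent of $a$ and of $\eps\le1$. For large $|a|$, the number
\[
\kappa=\iint u_\infty(x)v_\infty(y)\,\partial_e^2\G(x-y)\dd x\dd y
\]
is therefore bounded below by a positive constant independent of $\eps$. Put $z_s=(u_\infty(\cdot-se),v_\infty(\cdot+se))$. Only the potential energy and the mutual attraction depend on $s$, and the terms linear in $s$ cancel by minimality. So $\cH(z_s)=(1-2\eps\kappa)s^2+o(s^2)$. For $x$ in the support of $u_\infty$, the field $\xi$ of the first species at $x+se$ equals
\[
se-2\eps s\,\D^2(\G*v_\infty)(x)\,e+o(s),
\]
and the second species is symmetric. Thus $\cD(z_s)=2(1-4\eps\kappa+O(\eps^2))s^2+o(s^2)$. As $s\to0$, the quotient $\cD(z_s)/(2\cH(z_s))$ tends to $1-2\eps\kappa+O(\eps^2)$.
\end{proof}

\end{document}
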